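# Every algebraic number in [0,1) is an ℓ-degree Turán density

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $k>\ell\ge2$, every real algebraic number in $[0,1)$ is the $\ell$-degree Turán density of a finite family of $k$-graphs. This proves and strengthens a conjecture of Tang and Zhou. For $\ell\ge5$ a single forbidden $k$-graph suffices. In particular, a conjecture of Gao, Pikhurko, Rong and Sun holds for every $k\ge6$.

## 1. Introduction

The *link* of an $\ell$-set $S$ in a $k$-graph $H$ is the family of $(k-\ell)$-sets $R$ with $S\cup R\in E(H)$. The minimum size of such a link is $\delta_\ell(H)$. The *$\ell$-degree Turán density* $\gamma^{(k)}_\ell(\mathcal F)$ is the limit, as $n\to\infty$, of the maximum of $\delta_\ell(H)/\binom{n-\ell}{k-\ell}$ over $\mathcal F$-free $k$-graphs $H$ on $n$ vertices.

**Previous results.**

- *Infinite families.* For $k>\ell\ge2$, every real number in $[0,1)$ occurs. This is due to Li and Liu, Lin and Zhou, and Gao, Pikhurko, Rong and Sun; see [LZ, GPRS2].
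- *Finite families.* For $k>\ell\ge2$ the values are dense in $[0,1)$ [MZ, LM]. Gao, Pikhurko, Rong and Sun [GPRS1] realised every rational number for $\ell=k-1$. Tang and Zhou [TZ] did so for $\ell>k/2$, and conjectured the same for all $\ell\ge2$.
- *Single hypergraphs.* It is conjectured in [GPRS1] that, for $k\ge3$ and $\ell=k-1$, every rational number in $[0,1)$ occurs. Tang and Zhou ask whether this holds for any pair $(k,\ell)$. Known values include $1-q^{\ell-k}$ [KZ, TZ, ADLY] and algebraic numbers of unbounded degree [ADLY]. Xiao and Yang [XY] proved that every real number field is generated by such densities arbitrarily close to $1$. This prescribes the field, but not the number.

**New results.**

**Theorem 1.** *Let $k>\ell\ge2$. For every real algebraic $\alpha\in[0,1)$ there is a finite family $\mathcal F$ of $k$-graphs with $\gamma^{(k)}_\ell(\mathcal F)=\alpha$.*

**Theorem 2.** *Let $k>\ell\ge5$. For every real algebraic $\alpha\in[0,1)$ there is a single $k$-graph $F$ with $\gamma^{(k)}_\ell(F)=\alpha$.*

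Theorem 1 contains the conjecture of Tang and Zhou. Its range is best possible, since for $\ell=1$ no value lies in $(0,k!/k^k)$ [E]. Theorem 2 proves the conjecture of [GPRS1] for $k\ge6$ and answers the question of [TZ] for $\ell\ge5$. We do not settle the single-hypergraph problem for $\ell\in\{2,3,4\}$.

**Method.** Section 2 constructs finitely many links of density $\alpha$, called *tests*, which no denser hypergraph can imitate even locally. We attach the tests to small parts of a host $k$-graph. We then show that any embedding of the forbidden hypergraph must reach all these parts. In Theorem 2 the forbidden hypergraph is a categorical product, and all the parts must be reached by varying just one coordinate.

The cyclic construction in Section 5 follows [MZ, GPRS1, TZ]. Adjoining independent "pads" is used in [ADLY, XY]. Products, bounded certificates for colours, and the encoding of rational forms by edge counts also appear in [XY].

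**Conventions.** A single edge has density $0$, so fix an algebraic $\alpha\in(0,1)$ of degree $d$. Put $r=k-\ell$, and write $T+u$ for $T\cup\{u\}$.

A $k$-graph on $n\ge k$ vertices is *$K$-dense* if, for every $\ell$-set $S$ and every set $X$ of at most $K$ vertices, more than $\alpha n^r/r!$ members of the link of $S$ avoid $X$. For fixed $K$ and $\alpha'>\alpha$, every sufficiently large $H$ with $\delta_\ell(H)\ge\alpha'\binom{n-\ell}{r}$ is $K$-dense.

## 2. Tests

Choose a rational $\sigma>0$ small in terms of $\alpha$ and $k$, and a positive rational $\xi$ with $\alpha+\sigma<\xi^r<\alpha+2\sigma$. Then choose a much smaller rational $\varepsilon>0$, and finally a sufficiently large and divisible integer $M$. Implicit constants in this section do not depend on $\varepsilon$ or $M$.

Choose a rational $a$ with $t=(\alpha-a)/\varepsilon\in(0,1)$. The minimal polynomial of $\alpha$ has nonzero derivative at $\alpha$. Expanding it about $a$ therefore gives
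$$t=c_0+\sum_{i=2}^d c_it^i,\qquad c_i\in\mathbb Q,\quad c_0=O(1),\quad c_i=O(\varepsilon)\ \ (i\ge2).$$

A *type* is a vector $\tau\in\{0,1\}^d$. An *atom* is an element of $\{0,1\}^d\times[M]$, so there are $M$ atoms of each type. Let $\mu$ be the distribution on atoms that is uniform within each type and makes the $\tau_i$ independent with means $t^i$. For any distribution $\nu$ on atoms, write $x_i$ for the mean of $\tau_i$.

Consider the polynomials
$$Q_1=x_1,\qquad Q_2=2c_0+2\sum_{i=2}^dc_ix_i-x_1,$$
and, only when $r\ge2$,
$$Q_i^{\pm}=x_1\pm(x_{i+1}-x_1x_i)\qquad(1\le i<d).$$
Each has degree at most $r$ and equals $t$ when $\nu=\mu$. Hence, for each such $Q$, there is a symmetric rational-valued function $P$ of $r$ types whose mean $P(\nu)$ on $r$ independent $\nu$-random atoms is $a+\varepsilon Q(x)$. It is obtained by replacing $x_i$ by $\tau_i$ and $x_1x_i$ by $\tau_1\tau_i'$, and symmetrising. All values of $P$ are $\alpha+O(\varepsilon)$, and $P(\mu)=\alpha$. Let $P_1$ correspond to $Q_1$.

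**Link tests.** A *link test for $P$* is a pair $(D,L)$ such that:

- $D$ is a set containing exactly $\xi M$ atoms of each type;
- $L\subseteq\binom Dr$, and for all types $\tau^1,\dots,\tau^r$, exactly $P(\tau^1,\dots,\tau^r)M^r$ ordered tuples of atoms of these types form a member of $L$.

Every such $D$ admits an $L$, because $0<P<\xi^r$ and $M$ is large and divisible. We use all link tests for all the functions $P$. Note that $r$ independent $\mu$-random atoms form a member of $L$ with probability exactly $\alpha$.

**Graph tests.** These are used only when $r=1$. The *profile* of a set of atoms is the function giving the fraction of the atoms of each type that it contains. For each $1\le i<d$ and each
$$(g,h)\in\{(\tau_i,\ \tau_{i+1}),\ (1-\tau_i,\ \tau_1-\tau_{i+1})\},$$
let $\pi=\mathbb E_\mu g$, so that $\mathbb E_\mu h=t\pi$. Choose a *gadget* of four sets of atoms $U,U',B,B'$, with respective profiles
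$$\sigma,\qquad \sigma(1+\tau_1),\qquad P_1-\sigma(g+h),\qquad P_1-\sigma(1-g).$$
The sets $U,U'$ of all gadgets are pairwise disjoint, and their atoms are called *reserved*. The sets $B,B'$ contain no reserved atom. We have
$$\mu(B)+\pi\mu(U')=\alpha=\mu(B')+(1-\pi)\mu(U).\tag{1}$$
Each gadget gives two *graph tests*, one red and one blue.

**Layouts.** A *layout* is a finite set $V$ in which each vertex is assigned an atom, and each pair between $U$ and $U'$ in a gadget is coloured red or blue. We identify a set of atoms with the corresponding subset of $V$. For every test $j$, the layout has a set $U_j\subseteq V$, a set of atoms $D_j$, and families $L_j(u)$ of $r$-subsets of $V$ for $u\in U_j$:

- For a link test $(D,L)$, the set $U_j$ is arbitrary and $D_j=D$. The family $L_j(u)$ consists of the $r$-sets whose atoms are distinct and form a member of $L$.
- For a red test, $U_j=U$ and $D_j=B\cup U'$. The family $L_j(u)$ consists of the vertices of $B$ and the red neighbours of $u$ in $U'$.
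- For a blue test, $U_j=U'$ and $D_j=B'\cup U$. The family $L_j(u)$ consists of the vertices of $B'$ and the blue neighbours of $u$ in $U$.

The reserved atoms have total measure at most $6d\sigma$. For every test $j$, fix an unreserved atom $\omega_j\notin D_j$.

**Lemma 3.** *There is a constant $K_0$, depending only on the tests, with the following property. Let $V$ be a layout and let $H$ be $K_0$-dense. For each test $j$, let $T_j$ be an $(\ell-1)$-set in $H$. For each link test $j$, let $y_j^0,y_j^1\in V(H)\setminus T_j$. Then there is a set $Y\subseteq V(H)$ of at most $K_0$ vertices, containing all $y_j^b$, for which no maps $f_0,\dots,f_r:Y\to V$ satisfy both of the following.*

*(a) $f_b(y_j^b)\in U_j$ for every link test $j$ and $b\in\{0,1\}$.*

*(b) If $v_0,\dots,v_r\in Y$, $T_j\cup\{v_0,\dots,v_r\}\in E(H)$, $b\in\{0,1\}$ and $f_b(v_b)\in U_j$, then $\{f_c(v_c):c\ne b\}\in L_j(f_b(v_b))$.*

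*Proof.* Suppose that such maps exist for every admissible $Y$. Let $\Omega$ be $V(H)$ without the sets $T_j$ and the vertices $y_j^b$.

*Step 1: lists.* Fix $b\in\{0,1\}$. For a link test $j$, let $E_j$ be the link of $T_j+y_j^b$ restricted to $\Omega$. It has more than $\alpha|\Omega|^r/r!$ edges.

For $v\in\Omega$, let the *list* $\Lambda(v)$ be the intersection of the sets $D_j$ over the link tests for which $v$ is not isolated in $E_j$. An empty intersection means all atoms. Put into $Y$ one edge through $v$ from each such $E_j$. Then (a) and (b) force the atom of $f_c(v)$ to lie in $\Lambda(v)$ for all $c\ne b$.

For large $K_0$ we can do this for any $r+1$ vertices and both values of $b$ at once. In particular, all lists are nonempty, and:

(∗) For every link test $j=(D,L)$ and every edge of $E_j$, one can select an atom from each of the edge's $r$ lists to form a member of $L$.

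Call $v$ *decided* if $|\Lambda(v)|=1$. Let $w$ be the fraction of $\Omega$ that is undecided. Let $\nu$ be the distribution of the atom of a random decided vertex (arbitrary if $w=1$).

*Step 2: averaging.* Fix $P$. Choose a link test $j=(D,L)$ for $P$ uniformly at random, and independently choose uniform $v_1,\dots,v_r\in\Omega$. These vertices form an edge of $E_j$ with probability greater than $\alpha$.

First condition on all $v_i$ being decided, and on their types. By Maclaurin's inequality, the probability that their atoms are distinct is at most what it would be if the atoms were uniform within their types. By symmetry, all tuples of distinct atoms of these types are equally likely to form a member of $L$. So, by (∗), the probability of an edge, given that all $v_i$ are decided, is at most $P(\nu)$.

Next fix any $v_1,\dots,v_r$ and let $m=|\bigcup_i\Lambda(v_i)|$. If $m<r$, the probability of an edge is zero by (∗). Otherwise it is at most $\xi^m$, since $D$ must contain all the lists.

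Any set of at most $r$ atoms is disjoint from the set $D_j$ of some link test, and at least an $\alpha^{1/r}$ fraction of $\Omega$ is not isolated in $E_j$. Reveal the lists one at a time. While their union has at most $r$ atoms, the next list enlarges it with probability at least $\alpha^{1/r}$. Hence, with probability at least $\alpha w$, the vertex $v_1$ is undecided and $m>r$. Altogether,
$$\alpha<(1-w)^rP(\nu)+\bigl(1-(1-w)^r\bigr)\xi^r-\alpha w\,\xi^r(1-\xi).$$
As $\sigma$ is small, this gives
$$(1-w)^r\bigl(P(\nu)-\alpha\bigr)>\bigl(\alpha^2(1-\xi)-2r\sigma\bigr)w\ge\sigma w.\tag{2}$$
In particular $w<1$, and $Q(x)>t$ for each of our polynomials $Q$.

From now on a superscript records the choice of $b$. We have $x_1^b>t$; put $\delta=\max_b(x_1^b-t)>0$. Applying (2) to $P_1$ gives $w^b\le\delta$.

*Step 3: we show that*
$$x_i^b=t^i+O(\delta)\qquad(1\le i\le d,\ b\in\{0,1\}).\tag{3}$$
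If $r\ge2$, the inequalities $Q_i^\pm(x^b)>t$ give $|x^b_{i+1}-x^b_1x^b_i|<\delta$, and (3) follows by induction.

Let $r=1$. Let $L$ consist of the $P_1(\tau)M$ atoms of smallest $\nu^b$-mass in each type $\tau$. It belongs to a link test, so (∗) gives
$$\nu^b(L)\ge\alpha-\delta\ge P_1(\nu^b)-2\delta.$$
If $M$ reals have sum $0$ and their absolute values have sum $s$, then the smallest $zM$ of them have sum at most $-\min(z,1-z)s/2$. Indeed, the sorted partial sums are convex, vanish at both ends, and have minimum $-s/2$. Apply this to the deviations of the atom masses from their mean within each type. It shows that the absolute deviations sum to $O(\delta)$. Hence
$$\nu^b(A)=\mathbb E_{\nu^b}\phi+O(\delta)\quad\text{for every set $A$ of atoms with profile }\phi.\tag{4}$$

Assume (3) up to index $i$, and take either gadget for $i$, with red test $j$ and blue test $j'$. By (4), the $\nu^b$-masses of $U,U',B'$ are within $O(\delta)$ of their $\mu$-masses.

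Recall that $\Lambda^1$ controls $f_0$ and $\Lambda^0$ controls $f_1$. Let $A\subseteq\Omega$ consist of the vertices whose list $\Lambda^1$ is a single atom of $U$. Let $A'$ consist of those whose list $\Lambda^0$ is a single atom of $U'$.

Let $v\in A$. More than $\alpha|\Omega|$ vertices $v'\in\Omega$ make $T_j\cup\{v,v'\}$ an edge. By (b), each of them that is decided by $\Lambda^0$ has its atom in $B\cup U'$. So at least $(\alpha-\nu^0(B)-\delta)|\Omega|$ of them lie in $A'$. Likewise, for each $v'\in A'$, at least $(\alpha-\nu^1(B')-\delta)|\Omega|$ vertices $v\in A$ make $T_{j'}\cup\{v,v'\}$ an edge.

No pair $(v,v')\in A\times A'$ is counted in both ways, since $f_0(v)f_1(v')$ would be both red and blue. Thus
$$\nu^1(U)\bigl(\alpha-\nu^0(B)\bigr)+\nu^0(U')\bigl(\alpha-\nu^1(B')\bigr)\le\nu^1(U)\,\nu^0(U')+O(\delta).$$
By (1), equality holds without the error term when both distributions are replaced by $\mu$. Therefore $\nu^0(B)\ge\mu(B)-O(\delta)$. By (4) and the induction hypothesis, $\mathbb E_{\nu^0}h\le\mathbb E_\mu h+O(\delta)$. The two choices of $h$ give $x^0_{i+1}=t^{i+1}+O(\delta)$. The case $b=1$ is symmetric, and (3) follows.

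*Step 4.* Take $b$ with $x_1^b=t+\delta$. Then
$$0<Q_2(x^b)-t=2\sum_{i\ge2}c_i(x_i^b-t^i)-\delta=O(\varepsilon\delta)-\delta<0,$$
a contradiction. ∎

## 3. The host hypergraphs

Both lower-bound constructions have the following form. All sets of reals below are finite unions of intervals.

The construction specifies $\theta\in(0,1)$, depending only on $\alpha$ and $k$. Define an integer $q\ge0$ and a number $\beta\in[0,1/2)$ by $\frac1{1-\theta}=q+\frac1{1-\beta}$. Equivalently,
$$(1-\beta)\bigl(1-q(1-\theta)\bigr)=1-\theta.\tag{5}$$

Divide $[0,1)$ into $q$ equal intervals, the *pads*, and one further interval, the *core*. Write $\|\cdot\|$ for the measure on the core normalised to total $1$. The construction specifies, up to rescaling the core, finitely many subsets $D$ of the core with $\|D\|>\beta$. Let $D^+$ be the union of $D$ and all pads.

The *targets* are the sets $D^+$ and the complements of single pads. Take the length of the pads slightly less than $1-\theta$. By (5), every target then has measure greater than $\theta$. The core has length at least $1-\theta$.

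Next partition $[0,1)$ into atoms, with measures given by $\mu$. Each test $j$ will have sets $Z_j$ and $U_j$ such that:

- all these sets are pairwise disjoint, and their union $\Sigma$ has measure at most $7d\sigma$;
- $Z_j\subseteq\omega_j$;
- $U_j\subseteq\omega_j$ for a link test, while for a graph test $U_j$ is as in Section 2.

Finally, partition $[0,1)$ into short intervals, the *classes*, refining all sets named in the construction. Let $V$ consist of $n$ equally spaced points of $[0,1)$. Colour each pair between $U$ and $U'$ in a gadget red independently with probability $\pi$, and blue otherwise. By (1) and Chernoff's inequality, we obtain a layout in which
$$|L_j(u)|=(\alpha+o(1))\tbinom nr\qquad\text{for all $j$ and all }u\in U_j.$$

Certain $\ell$-subsets of $V$ will be *directors*, each with one target. Certain $(\ell-1)$-subsets of $Z_j$ will be *keys for $j$*. The host $G$ consists of all $k$-sets $e\subseteq V$ satisfying two rules.

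**(R1)** If $S\subseteq e$ is a director, then $e\setminus S$ lies in its target.

**(R2)** If $T\subseteq e$ is a key for $j$ and $u\in e\cap U_j$, then $e\setminus(T+u)\in L_j(u)$.

In Section 5, (R1) is slightly strengthened. Call a set $T+u$ as in (R2) a *test set*. We need two observations.

**(O1)** If $S$ is an $\ell$-set other than a test set, and $R$ is an $r$-set avoiding $S\cup\Sigma$, then $S\cup R$ satisfies (R2). As $\sigma$ is small, these $R$ have density at least $(1+\alpha)/2$.

**(O2)** If $S=T+u$ is a test set for $j$ and $R\in L_j(u)$, then the atoms of $R$ are distinct and differ from those of $S$, and $S\cup R$ satisfies (R2).

Observation (O1) holds because all test sets lie in $\Sigma$. For (O2), the atoms of $R$ lie in $D_j$, which avoids $Z_j\cup U_j$. So any other test set in $S\cup R$ belongs to another test and lies inside $R$. Then $r\ge\ell\ge2$, so that test is a link test and the test set lies in one atom. This is impossible.

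## 4. The forbidden hypergraphs

Let $K$ be a large constant. In every $K$-dense $H$, choose sets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_K$ with the following property:

> For every $s<K$ and every $Y\subseteq V(H)$ with $|Y|\le K$, there is an embedding of $H[X_s\cup Y]$ into $H[X_{s+1}]$ that fixes $X_s$ pointwise.

To obtain $X_{s+1}$, add one set $Y$ of each isomorphism type over $X_s$. Then $|X_K|$ is bounded in terms of $K$ and $k$. So the hypergraphs $H[X_K]$ fall into finitely many isomorphism classes. Let $J_1,J_2,\dots$ represent these classes, with $J_i$ arising from $H_i$. Put
$$\mathcal F=\{J_1,J_2,\dots\},\qquad F=\prod_iJ_i.$$
The vertices of the product are called *points*. A $k$-set of points is an edge if its projection to every factor is an edge.

Every $K$-dense $k$-graph contains a member of $\mathcal F$, so $\gamma_\ell^{(k)}(\mathcal F)\le\alpha$. Replacing each member of a finite family by a fixed blow-up does not change its $\ell$-degree Turán density [LM, Proposition 1.6]. Since $F$ is contained in a blow-up of every $J_i$, we get, as in [XY, Lemma 2.1],
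$$\gamma_\ell^{(k)}(F)\le\gamma_\ell^{(k)}(\mathcal F)\le\alpha.$$

It remains to construct hosts $G$ with $\delta_\ell(G)\ge(\alpha-o(1))\binom nr$ that contain no $J_i$ (for Theorem 1) or no $F$ (for Theorem 2). To treat both cases together, suppose that a product of one or more of the $J_i$ is embedded in $G$. We identify points with their images.

**Choosing vertices.** We will choose vertices of the $H_i$ in rounds. Suppose all vertices chosen so far in $H_i$ lie in $X_s$, and we want a further set $Y$. We replace $Y$ by its image in $X_{s+1}$. This preserves distinctness and all edges among the old and new vertices.

We may therefore treat all chosen vertices as vertices of $J_i$, provided that we choose at most $K$ in each factor. Later choices may depend on the positions in $G$ of points formed earlier. The number of vertices chosen per factor will be bounded in terms of the constants defining $G$, *independently of $n$, of $K$ and of the number of factors*. We take $K$ larger than this bound and than $K_0$.

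Two points are *apart* if they differ in every coordinate. All directors used below consist of pairwise apart points with chosen coordinates. For such a director $S$, let $N_i(S)$ be the union of the members of the link in $H_i$ of its $i$th projection.

Whenever we choose a vertex in $N_i(S)$, we also choose an edge witnessing this. If every coordinate of a point $p$ is chosen in this way, the witnesses combine to an edge of the product containing $S+p$. By (R1), $p$ then lies in the target of $S$.

Write $n_i=|V(H_i)|$. In both constructions we will check that
$$|N_i(S)\setminus X|>\theta n_i\qquad\text{whenever }|X|\le K.\tag{6}$$

**Reduction to the core.** We will reach a contradiction by a bounded procedure that *draws* previously unchosen vertices from certain sets $W_i\subseteq V(H_i)$. Given (6), we claim that the procedure may assume the following.

**(W1)** A vertex can always be drawn in each factor $i$. Given $g\ge1$ directors $S$, it can be drawn in more than $\beta g$ of the corresponding sets $N_i(S)$.

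**(W2)** Every point all of whose coordinates have been drawn lies in the core.

To see this, maintain a collection of directors lying in distinct pads, each with the complement of its pad as target. Initially the collection is empty. Let $W_i$ be the intersection of their sets $N_i$, or $V(H_i)$ if the collection is empty. By (6), $W_i$ has an unchosen vertex and $|W_i|\ge(1-q(1-\theta))n_i$. If $X$ is the set of vertices already chosen, then (5) and (6) give
$$|(N_i(S)\cap W_i)\setminus X|>|W_i|-(1-\theta)n_i\ge\beta|W_i|.$$
Averaging proves (W1).

Now run the procedure. Whenever (W2) fails, keep one offending point and restart with new vertices. The kept points are pairwise apart, and they lie in pads not yet represented in the collection.

In both constructions, any sufficiently large constant number of vertices in a pad includes a director whose target is the complement of that pad. So after boundedly many restarts we can enlarge the collection and discard the other kept points. The collection can be enlarged at most $q$ times. Hence, after boundedly many restarts, some run satisfies (W2) throughout.

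## 5. Proof of Theorem 1

**Construction.** Choose an integer $\chi\ge r$ with
$$\rho:=\chi(\chi-1)\cdots(\chi-r+1)/\chi^r>\alpha,$$
and put $\theta=(\alpha/\rho)^{1/r}$. Let $s/m$ be a fraction of least denominator in $(\beta,\beta+\eta)$, where $\eta>0$ is very small. Then $m$ is as large as we wish.

View the core as a circle, cut into $m$ equal *cells* indexed by $\mathbb Z_m$. Let $D(x)$ be the union of the cells $x+1,\dots,x+s$. Take antipodal arcs $A,A'$ of relative length $(1/2-\beta)/2$. No set $x\cup D(x)$ meets both arcs.

Let the sets $Z_j$ be distinct cells in $A$. For link tests, let the sets $U_j$ be distinct cells in $A'$. Assign the atoms so that these cells lie in the required $\omega_j$, and so that all reserved atoms lie in $A'$. This is possible because $m$ is large and $\sigma$ is small.

Every $(\ell-1)$-subset of $Z_j$ is a key for $j$. Every $\ell$-set inside one class is a director. Its target is $D(x)^+$ if it lies in the cell $x$, and the complement of its pad otherwise.

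Split each target into $\chi$ parts of equal measure, with its intersection with $\Sigma$ inside one part. Strengthen (R1) by requiring the vertices of $e\setminus S$ to lie in different parts.

**Degrees.** Fix an $\ell$-set $S$. Call $R$ *typical* if its vertices lie in distinct classes, none of which meets $S$. In that case $S\cup R$ contains no director other than possibly $S$. With short enough classes, the atypical $R$ have arbitrarily small density.

If $S$ is a test set for $j$, then by (O2) every $R\in L_j(u)$ is typical and gives an edge. If $S$ is neither a test set nor a director, (O1) gives density greater than $\alpha$.

Let $S$ be a director, and let $R$ be typical, with its vertices in different parts of the target. Then $|R\cap\Sigma|\le1$. If $S\cup R$ contained a test set for $j$, then $S$ would lie in one of $Z_j,U_j$ and $R$ would meet the other. So some $x\cup D(x)$ would meet both $A$ and $A'$, which is impossible. Hence $S\cup R$ is an edge. The target has measure greater than $\theta$, so these $R$ have density greater than $\rho\theta^r=\alpha$.

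Thus $\delta_\ell(G)\ge(\alpha-o(1))\binom nr$.

**No $J_i$ embeds.** Suppose $J_i\subseteq G$. We first check (6). Given a director $S$, join two vertices of $H_i$ if they lie in a common member of its link. If this graph contains $K_{\chi+1}$, we choose the clique with its witnessing edges and contradict the strengthened (R1).

Otherwise we use Zykov's theorem [Z]: a $K_{\chi+1}$-free graph on $N$ vertices has at most $\binom\chi r(N/\chi)^r=\rho N^r/r!$ copies of $K_r$. It gives $\rho|N_i(S)\setminus X|^r>\alpha n_i^r$, which is (6). So we may assume (W1) and (W2).

By drawing many vertices we find a director in some cell. Suppose we have directors in exactly the cells of a nonempty proper subset $I\subset\mathbb Z_m$. Map $x\in I$ to the last element of $I$ in the sequence $x,x+1,\dots,x+s$. This map has a cycle, of length $g<m$, which winds $b\ge0$ times round the circle.

Each cell of $I$ lies in exactly $b$ of the sets $D(x)$ with $x$ on the cycle. Also $b/g\le s/m$, so the minimality of $m$ gives $b\le\beta g$. By (W1) and (W2), we can draw many core vertices that lie in more than $\beta g$ of these sets, and hence outside the cells of $I$. Some $\ell$ of them form a director in a new cell.

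Eventually we have $\ell$ vertices in every cell. This gives a key $T_j$ for every test, and a vertex $y_j^0=y_j^1\in U_j$ for every link test. Choose the set $Y$ from Lemma 3, and let every $f_c$ be the embedding into $G$. Then (a) holds, and (b) holds by (R2). This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 2

Let $\ell\ge5$ and $\theta=\alpha^{1/r}$. Now (6) is immediate from $K$-density.

Say that subsets $D_1,\dots,D_g$ of the core *force* $Z$ if every element of the core outside $Z$ lies in at most $\beta g$ of them. Every set forces itself.

**Lemma 4.** *If $s\ge2$ is an integer and $\|Z\|\ge1/s$, then $Z$ is forced by at most $s$ sets, each of relative measure greater than $\beta$.*

*Proof.* Let $b=\lfloor\beta s\rfloor\le(s-1)/2$. Put $g=s-1$ if $b\le\beta(s-1)$, and $g=s$ otherwise. In both cases $b\le\beta g$.

Cut the complement of $Z$ into $g$ equal pieces, ordered cyclically. Take the $g$ sets consisting of $Z$ and $b$ consecutive pieces. They force $Z$, and each has relative measure at least
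$$\frac1s+\Bigl(1-\frac1s\Bigr)\frac bg.$$
If $g=s-1$, this equals $(b+1)/s>\beta$. If $g=s$, it is at least $b/(s-1)>\beta$, because $b(2s-1)\le s(s-1)$. ∎

### 6.1 Partitions and patterns

We build successively finer partitions of the core into *cells*. A *pattern* of a partition is a multiset of $\ell$ cells that has either exactly three distinct cells, or exactly two, each appearing at least twice. A pair of cells supports $\ell-3\ge2$ patterns, and a triple supports $\binom{\ell-1}2\ge6$.

We keep a *stock* of patterns, initially all patterns of the first partition. A pattern leaves the stock when we assign to it a set of relative measure greater than $\beta$. Sets of cells stand for their unions.

*Case I: $\beta<1/3$.* Start with three equal cells $1,2,3$. Put $A_c=\{c+1\}$ and $B_c=\{c+2\}$, modulo $3$. The stock has at least $12$ patterns.

*Case II: $\beta\ge1/3$.* Start with four equal cells $1,2,3,4$. Put $A_4=\{1,2\}$. Writing $\{c,c',c''\}=\{1,2,3\}$:

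- put $A_c=\{c',c''\}$ and $B_c=\{c,4\}$;
- for each pair $\{c,c'\}$, assign $\{c,c'\}$ and $\{c'',4\}$ to two patterns supported on it;
- for each pair $\{c,4\}$, assign $\{c,c'\}$ and $\{c,c''\}$ to two patterns supported on it.

At least $24$ patterns remain in stock.

*Halving.* When there are $m$ cells, halve a largest one. By Lemma 4, at most $4m$ sets suffice to force each of the two halves. Assign these sets to distinct patterns from the stock. Then add to the stock all patterns of the new partition that involve both halves. There are at least $2+6(m-1)=6m-4$ of them.

The initial stock pays for the first halving. In Case I that halving yields at least $14$ patterns. The second halving then costs at most $12$, since a cell of measure $1/3$ remains. For $m\ge4$, the yield $6m-4$ exceeds the next cost $4(m+1)$ by $2m-8\ge0$. So the process continues indefinitely, and the stock grows at least quadratically in $m$. The largest cell always has relative measure between $1/m$ and $2/m$.

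*The final step.* Let $g$ be $\ell-1$ times the number of tests. For large $m$, cut a largest cell into $g$ equal *index cells*. By Lemma 4, forcing each of them takes at most $g^2m$ sets in total. Assign these sets to patterns from the stock, and add no further patterns.

Give each test $j$ its own index cells $Z_{j,1},\dots,Z_{j,\ell-2}$, with union $Z_j$. Give each link test one more index cell as $U_j$. Since $m$ is large, the atoms can be assigned as Section 3 requires.

### 6.2 Directors, keys and degrees

Let $N$ be a large constant, and let $\kappa$ be a random colouring of the pairs of $V$ with $N$ colours. A set $S$ of at least three vertices is *special* if it contains distinct $u,v$ with $\kappa(uw)=\kappa(vw)$ for all other $w\in S$.

An $\ell$-set *matches* a pattern if it has the prescribed number of vertices in each cell, and its vertices in the same cell lie in the same class. The directors are the special $\ell$-sets of the following three kinds.

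1. Sets inside one class. The target is $A_c^+$ if the class lies in the initial cell $c$, and the complement of its pad otherwise.
2. Sets with $\ell-1$ vertices in one class of an initial cell $c\in\{1,2,3\}$, and one vertex in any other class of the core. The target is $B_c^+$.
3. Sets matching a pattern to which a set $D$ has been assigned. The target is $D^+$.

No set receives two targets. The three kinds have different class multiplicities. Moreover, a set matching a pattern added at a halving meets two classes within one cell of every earlier partition, so it matches no earlier pattern. By Ramsey's theorem, sufficiently many vertices in a pad include a director of the first kind, as Section 4 requires.

A key for $j$ is a special $(\ell-1)$-set with two vertices in $Z_{j,1}$ and one in each other $Z_{j,s}$. A key meets at least three classes inside the cell that was cut in the final step. Hence no director contains a key.

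By Chernoff's inequality, we may fix $\kappa$ with the following property. For all distinct $u,v$ and every colour $c$, at most $2n/N$ vertices $z$ satisfy $\kappa(uz)=c$, and at most $2n/N$ satisfy $\kappa(uz)=\kappa(vz)$.

Fix an $\ell$-set $S$ and reveal a random $r$-set $R$ one vertex at a time. With probability $1-O_k(1/N)$, every pair in $S\cup R$ that meets $R$ has a colour appearing only once in $S\cup R$. In that case every special subset of $S\cup R$ lies in $S$.

If $S$ is a director, every such $R$ inside its target gives an edge. If $S$ is neither a director nor a test set, every such $R$ avoiding $\Sigma$ gives an edge. In both cases the density exceeds $\alpha$ for large $N$.

Finally, let $S=T+u$ be a test set for $j$, and let $R\in L_j(u)$. By (O2), the vertices of $S\cup R$ lie in distinct classes, except perhaps for the two in $Z_{j,1}$. So each of its $\ell$-subsets meets at least $\ell-1\ge4$ classes, whereas a director meets at most three. Thus $S\cup R$ is an edge.

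Hence $\delta_\ell(G)\ge(\alpha-o(1))\binom nr$.

### 6.3 The product does not embed

Suppose $F\subseteq G$, and assume (W1) and (W2). Below, "many" means a sufficiently large number depending only on the constants of the construction.

**Finding a direction.** Draw many pairwise apart points. By Ramsey's theorem they include a director $S$ of the first kind, in some initial cell $c_0$. By (W1), we can draw many further pairwise apart points in $A_{c_0}$. Many of these lie in one class $x$, inside a cell $c\in\{1,2,3\}\setminus\{c_0\}$.

Take one of the points in $x$, and change its coordinates one at a time into those of a point of $S$. At some step it leaves $x$. We obtain core points $p\in x$ and $p'\notin x$ that differ in exactly one coordinate. Call this coordinate $i$; it stays fixed from now on.

The other points found in $x$ are apart from $p$ and $p'$. By the pigeonhole principle and Ramsey's theorem, they include an $(\ell-1)$-set $S_0$ such that $\kappa$ is constant on each of three sets of pairs: those within $S_0$, those from $S_0$ to $p$, and those from $S_0$ to $p'$. Then $S_0+p$ and $S_0+p'$ are directors with targets $A_c^+$ and $B_c^+$. They have the same projection in every factor other than $i$.

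**Lines.** A *line* is a set of points that agree outside coordinate $i$, all of whose coordinates are newly drawn when it is created. Points on different lines are therefore apart. We use the following step repeatedly.

**(L)** Suppose we have boundedly many directors, with targets of the form $D^+$, that share their projection in every factor other than $i$. Given boundedly many sets $Z$, each forced by some of these sets $D$, we can create many lines, each meeting every $Z$.

To create one such line, draw in each factor $i'\ne i$ a vertex of the common set $N_{i'}$. For each $Z$, forced by $D_1,\dots,D_g$ say, draw in factor $i$ a vertex lying in more than $\beta g$ of the corresponding sets $N_i$. The resulting point lies in the core and in more than $\beta g$ of $D_1,\dots,D_g$. So it lies in $Z$.

Applying (L) to $S_0+p$ and $S_0+p'$ gives many lines meeting the disjoint sets $A_c$ and $B_c$. So many lines meet the same two distinct initial cells.

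**Frames.** Let $\mathcal C$ be a family of disjoint cells. A *frame* for $\mathcal C$ consists of $\ell$ lines, with a point $p_{s,C}\in C$ on the $s$th line for each $C\in\mathcal C$, such that:

- the class of $p_{s,C}$ depends only on $C$;
- for $s<s'$, the colour $\kappa(p_{s,C}\,p_{s',C'})$ depends only on $(C,C')$.

By Ramsey's theorem, many lines meeting every member of $\mathcal C$ include a frame.

Take a multiset $C_1,\dots,C_\ell$ from $\mathcal C$ with a repeated member, listed so that equal members are consecutive. Then $\{p_{1,C_1},\dots,p_{\ell,C_\ell}\}$ is special: two consecutive points in the same cell serve as $u$ and $v$. All sets obtained in this way share their projections outside factor $i$.

Say that the frame *offers* $D$ if one of these sets is a director with target $D^+$. Then (L) applies to the offered sets.

**Reaching every cell.** We have a frame for two initial cells. In Case I it offers all three cells, through directors of the first two kinds. So (L) gives a frame for the initial partition.

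In Case II, a frame for $\{c,4\}$ offers all three pairs within $\{1,2,3\}$. A line meeting these three sets meets two of the cells $1,2,3$. We may therefore assume that we have a frame for some $\{c,c'\}\subseteq\{1,2,3\}$. This frame offers all six pairs within $\{1,2,3,4\}$. Since $3\beta\ge1$, each cell is forced by the three pairs containing it. Again (L) gives a frame for the initial partition.

A frame for any of our partitions offers all the sets $A_c$ and $B_c$. It also offers every set assigned to a pattern of that partition or an earlier one: select one current cell inside each cell of the pattern. So every cell of the next partition is forced by offered sets. By induction we obtain a frame for the final partition.

**The contradiction.** Apply (L) to this last frame to create one more line, with a point $p_{\ell+1,C}$ in every final cell $C$. For $1\le s\le\ell+1$, let $z_s$ be the tuple of coordinates outside $i$ of the $s$th line.

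In each factor other than $i$, the entries of $z_1,\dots,z_{\ell+1}$ lie in a chosen witnessing edge. Order its remaining vertices to define $z_{\ell+2},\dots,z_k$. Then, for every ordered edge $(v_1,\dots,v_k)$ of $J_i$, the points $(v_s,z_s)$ form an edge of $F$.

For each test $j$, the first $\ell-1$ lines of the frame supply a key for $j$: take the points in $Z_{j,1},Z_{j,1},Z_{j,2},\dots,Z_{j,\ell-2}$, in this order. Let $T_j$ be its projection to $J_i$. For a link test $j$ and $b\in\{0,1\}$, let $y_j^b$ be the $i$th coordinate of $p_{\ell+b,U_j}$.

Choose the set $Y$ that Lemma 3 gives in $H_i$, and define
$$f_c(v)=(v,z_{\ell+c})\in V\qquad(v\in Y,\ 0\le c\le r).$$
These maps satisfy (a) by construction and (b) by (R2), contrary to Lemma 3. So $G$ is $F$-free, and $\gamma^{(k)}_\ell(F)=\alpha$. ∎

## References

[ADLY] J. Ai, L. Ding, H. Liu and H. Yang, *Tree suspensions and transfer functions for single degree Turán spectra*, arXiv:2607.06518.

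[E] P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.

[GPRS1] J. Gao, O. Pikhurko, M. Rong and S. Sun, *Rational codegree Turán density of hypergraphs*, arXiv:2601.00758.

[GPRS2] J. Gao, O. Pikhurko, M. Rong and S. Sun, *The spectrum of codegree Turán densities of 3-graphs*, arXiv:2611.30861.

[KZ] P. Keevash and Y. Zhao, *Codegree problems for projective geometries*, J. Combin. Theory Ser. B 97 (2007), 919–928.

[LM] A. Lo and K. Markström, *ℓ-degree Turán density*, SIAM J. Discrete Math. 28 (2014), 1214–1225.

[LZ] H. Lin and W. Zhou, *The ℓ-degree Turán densities of hypergraphs: infinite families and their finite subfamilies*, arXiv:2610.17558.

[MZ] D. Mubayi and Y. Zhao, *Co-degree density of hypergraphs*, J. Combin. Theory Ser. A 114 (2007), 1118–1132.

[TZ] Q. Tang and W. Zhou, *Rational values and non-principality for ℓ-degree Turán densities of hypergraphs*, arXiv:2609.18927.

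[XY] Y. Xiao and H. Yang, *Prescribed number fields in single degree Turán spectra*, arXiv:2611.41011.

[Z] A. A. Zykov, *On some properties of linear complexes*, Mat. Sbornik 24(66) (1949), 163–188.
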